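\documentclass[notitlepage,oneside]{report}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lloc}{\Lambda_{\mathrm{loc}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\head}[1]{\par\vspace{0.5cm}\centerline{\textsc{#1}}%
\nopagebreak\vspace{0.3cm}\par}
\newcommand{\stm}[1]{\par\vspace{0.2cm}\noindent\textbf{#1}\ }
\newcommand{\prf}[1]{\par\vspace{0.2cm}\noindent\textsl{#1}\ }
\begin{document}

\title{Torsion and localization of Jacobi diagrams with beads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\begin{quote}
\textsc{ABSTRACT.} The rational lift of the Kontsevich integral takes
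values in spaces of trivalent graphs whose edges are labelled by rational
functions. We prove that the natural map from Laurent polynomial labels to
localized labels is not injective: its kernel has infinite dimension in
every loop degree at least five. We also answer a question of
Patureau-Mirand by showing that the hair map has a kernel in every positive
bead degree. Both results come from cyclotomic torsion in the module of
diagrams with two legs.
\end{quote}
\end{small}

\head{INTRODUCTION}

Let $\Lambda=\Q[t^{\pm1}]$. The Kontsevich integral of a knot can be
summed, one loop degree at a time, to finite combinations of trivalent
graphs whose edges carry rational functions of $t$, called \textit{beads}
[Kr, G-K-1]. The denominators are given by the Alexander polynomial.
C.\ Lescop has defined an invariant of the same shape by equivariant
intersections in configuration spaces [L]. For knots with trivial Alexander
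polynomial these invariants lie in the space $\A(\Lambda)$ of graphs with
polynomial beads, and they are universal among the finite type invariants
defined by null moves [G-R, L]. To treat all knots together one passes to a
localization $\Lloc$ of $\Lambda$. The Kontsevich integral is recovered by
the \textit{hair map} $H$, which expands the beads at $t=1$ and replaces
powers of $\log t$ by legs. So $H$ is a composition
$$\A(\Lambda)\longrightarrow\A(\Lloc)\longrightarrow\mathcal{B},$$
where $\mathcal{B}$ is the completed space of Jacobi diagrams with
unlabelled legs.

Garoufalidis, Kricker and Rozansky conjectured that $H$ is injective
[O, Conjecture 3.18]. B.\ Patureau-Mirand [P] found a counterexample with
seventeen loops, using a zero divisor in Vogel's algebra [V]. To see that
his element is not zero he graded $\A(\Lambda)$ by a \textit{bead degree}
$p\geq0$ and looked at the part of degree $0$. This leaves two problems.

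\stm{Problem 1:} Is $\A(\Lambda)\to\A(\Lloc)$ injective? More generally,
can information be lost just by admitting further denominators?

\stm{Problem 2:} Is $H$ injective on diagrams of a fixed positive bead
degree?

\vspace{0.2cm}

The vanishing argument of [P] uses the legs created by $H$, so it does not
decide problem 1, and we know of no earlier answer. The problem concerns
denominators which do not vanish at $t=1$; inverting $t-1$ kills every graph
with a separating edge for a trivial reason. Problem 2 is asked at the end
of [P].

We show that both maps fail to be injective. The idea is to follow a
sequence of IHX relations which returns to the diagram it started from, and
to record how the beads have changed on the way. The change is a power of
$t$, so the sequence gives a relation $(t^d-1)U=0$. The part of $U$ which
lives at the primitive $d$-th roots of unity then disappears as soon as the
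$d$-th cyclotomic polynomial is allowed as a denominator. Ordinary matrix
Lie algebras, equipped with suitable automorphisms, show that this part was
not zero before.

\head{1. STATEMENT OF THE MAIN RESULTS}

A \textit{bead module} is a $\Lambda$-submodule $S$ of $\Q(t)$ which
contains $\Lambda$ and is stable under $f(t)\mapsto\bar f(t)=f(t^{-1})$.
For $\ell\geq2$ consider connected trivalent graphs with first Betti number
$\ell$, with a cyclic order at each vertex, and with oriented edges labelled
by elements of $S$. Let $\A_\ell(S)$ be the rational vector space which they
generate, subject to the following relations [G-K-1, G-R, L]:
\begin{enumerate}
\item[(L)] A graph depends $\Q$-linearly on each label.
\item[(O)] An edge may be reversed if its label $f$ is replaced by $\bar f$.
\item[(H)] A factor $t$ may be inserted on each of the three half-edges at a
vertex, all oriented towards that vertex.
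\item[(AS)] Reversing one cyclic order changes the sign.
\item[(IHX)] The IHX relation holds at each edge labelled $1$.
\end{enumerate}
An inclusion $S\subset S'$ induces a map $\A_\ell(S)\to\A_\ell(S')$.

Let $\Lloc$ be obtained from $\Lambda$ by inverting all
$q\in\Z[t^{\pm1}]$ with $q(1)=\pm1$. It is contained in the ring
$\Lambda_1$ of all rational functions without a pole at $1$. The hair map is
defined on $\A_\ell(\Lambda_1)$. We write $\Phi_d$ for the $d$-th cyclotomic
polynomial.

For boundary links, $\Lambda$ is replaced by the group algebra $\Q F$ of a
free group $F$, and (H) holds for every element of $F$ in place of $t$. The
role of $\Lloc$ is taken by the Cohn localization of $\Z F$ at the matrices
whose augmentation is invertible over $\Z$ [G-K-1]. We denote its tensor
product with $\Q$ by $(\Q F)_{\mathrm{loc}}$.

\stm{Theorem 1.1.}

\noindent a) \textit{Let $S\subset S'$ be bead modules and let $d\geq2$.
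Suppose that no element of $S$ has a pole at a $d$-th root of unity, and
that $1/\Phi_d\in S'$. Then the kernel of $\A_\ell(S)\to\A_\ell(S')$ has
infinite dimension for every $\ell\geq5$.}

\noindent b) \textit{Let $\delta=\bar\delta\in\Lambda$ be the Alexander
polynomial of any knot in $S^3$, for example $\delta=1$. Then the kernel of
$\A_\ell(\Lambda[\delta^{-1}])\to\A_\ell(\Lloc)$ has infinite dimension for
every $\ell\geq5$.}

\noindent c) \textit{If $F$ has rank at least two, then the kernel of
$\A_\ell(\Q F)\to\A_\ell((\Q F)_{\mathrm{loc}})$ has infinite dimension for
every $\ell\geq3$.}

\vspace{0.2cm}

This settles problem 1. The theorem strengthens the non-injectivity result
of [P], because the elements vanish before any expansion in legs is made. By
a), with $d=6$, it is enough to admit the Alexander polynomial of the
trefoil as a denominator.

If all labels of a graph $\Gamma$ are powers of $t$, their exponents define
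a class in $H^1(\Gamma;\Z)$. The \textit{bead degree} of $\Gamma$ is the
divisibility $p\geq0$ of this class. It is shown in [P] that this gives a
decomposition $\A_\ell(\Lambda)=\bigoplus_p\A_{\ell,p}$, that the
substitution $t\mapsto t^p$ is an isomorphism
$\A_{\ell,1}\to\A_{\ell,p}$ for $p>0$, and that $H$ is injective on
$\A_{\ell,0}$.

\stm{Theorem 1.2.} \textit{For all $p\geq1$ and $\ell\geq6$ the map
$\A_{\ell,p}\to\A_\ell(\Lambda_1)$ is not injective. In particular, $0$ is
the only bead degree in which the hair map is injective.}

\vspace{0.2cm}

Theorem 1.1 has a consequence for knots. Let $Z=\sum_nZ_n$ be Lescop's
invariant of null-homologous knots in rational homology spheres, where $Z_n$
is a combination of graphs with $2n$ vertices. The beads of $Z(J)$ lie in
$\delta(J)^{-1}\Lambda$, where $\delta(J)$ generates the annihilator of the
rational Alexander module of $J$. For the unknot, $Z_n=0$ for all $n>0$.

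\stm{Theorem 1.3.} \textit{Let $J$ be a knot whose Alexander polynomial
vanishes at a root of unity. For every $n$ there is a knot $K$ in an
integral homology sphere, with trivial Alexander polynomial, such that}
$$Z_4(K)\neq0\qquad\textit{and}\qquad
Z_k(K\# J)=Z_k(J)\ \textit{ for all }k\leq n.$$

Thus $Z_4(K)$ cannot be recovered from any fixed finite number of terms of
the invariant of the connected sum of $K$ with a trefoil.

All three theorems rest on one computation with open diagrams. Let $\E$ be
defined like $\A_\ell(\Lambda)$, but from connected graphs of any loop
degree with two univalent vertices, an input and an output. Composition
makes $\E$ an algebra. Applying (H) at all trivalent vertices moves a factor
$t$ from the input to the output. So $\Lambda$ acts centrally on $\E$.

\stm{$U$-Construction.} Take a line from the input to the output, with all
labels $1$, and join three points of it to one new vertex. Orient the three
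new edges towards the line. Label them $t^{\alpha+\beta}$, $t^\beta$ and
$1$, beginning at the output. Call the result $T[\alpha,\beta]$; its cyclic
orders are fixed in section 2. Put
$$U[\alpha,\beta]:=T[\alpha,\beta]-T[\beta,\alpha]\in\E .$$
These elements have two loops.

\stm{Theorem 1.4.} \textit{The elements $U[\alpha,\beta]$ with
$0<\alpha<\beta$ generate a $\Lambda$-submodule of $\E$ isomorphic to
$$\bigoplus_{0<\alpha<\beta}\Lambda/(t^{\gcd(\alpha,\beta)}-1)\Lambda ,$$
and $U[\alpha,\beta]$ generates the summand with index $(\alpha,\beta)$.}

\vspace{0.2cm}

Our method needs roots of unity. We do not decide whether
$\A_\ell(\Lambda)\to\A_\ell(\Lambda[\delta^{-1}])$ is injective if $\delta$
has no cyclotomic factor, and we do not prove that the bounds on $\ell$ are
optimal. The knot $K$ in 1.3 depends on $n$, so that theorem makes no claim
about the complete invariant $Z$.

In section 2 we prove that $U[\alpha,\beta]$ is a torsion element. Section 3
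evaluates it on $\gl_N$, and section 4 completes the proof of 1.4. In
section 5 we close up the diagrams and obtain 1.1 and 1.2. The knots of 1.3
are constructed in section 6.

\head{2. A CYCLE OF IHX RELATIONS}

We write diagrams in the usual notation of metric Lie algebras [B]. This is
only a notation, and no Lie algebra is chosen in this section. The letter
$x$ is the input. A repeated index, as in $e_i\otimes e_i$, stands for an
edge. A bracket stands for a trivalent vertex, and so does the totally
antisymmetric symbol $f_{ijk}$, where $[e_i,e_j]=f_{ijk}e_k$. Put
$$X_i^a=\ad(t^ae_i),\qquad X_i=X_i^0 .$$
The relations (IHX), (O), (H) and (AS), in this order, give the rules
\begin{align}
X_iX_j-X_jX_i&=f_{ijk}X_k,\tag{R1}\\
t^ae_i\otimes e_i&=e_i\otimes t^{-a}e_i,\tag{R2}\\
t[u,v]&=[tu,tv],\tag{R3}\\
e_k\otimes[e_k,x]&=-[e_k,x]\otimes e_k.\tag{R4}
\end{align}
By (H) at the vertex $f_{ijk}$, the element $f_{ijk}X_i^pX_j^qX_k^r$ depends
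only on the differences of $p,q,r$. For all integers $p,q,r$ we define
$$T[p-q,\,q-r]:=f_{ijk}X_i^pX_j^qX_k^r .$$

\stm{Lemma 2.1.} \textit{$U[\alpha,\beta]=U[-\beta,\alpha+\beta]$ for all
integers $\alpha,\beta$.}

\prf{Proof.} Consider two crossed chords and two nested chords on the line:
$$C(a,b)=X_i^aX_j^bX_iX_j,\qquad N(a,b)=X_i^aX_j^bX_jX_i .$$
Applying (R1) to the last two factors of $C(a,b)$ gives
$$C(a,b)=N(a,b)+f_{ijk}X_i^aX_j^bX_k=N(a,b)+T[a-b,b].$$
By (R2) we also have $C(a,b)=X_iX_jX_i^{-a}X_j^{-b}$. Applying (R1) to the
first two factors gives
$$C(a,b)=X_jX_iX_i^{-a}X_j^{-b}+f_{kij}X_kX_i^{-a}X_j^{-b}
=N(b,a)+T[a,b-a].$$
Hence
$$T[a,b-a]-T[a-b,b]=N(a,b)-N(b,a).$$
Add to this the same equation with $a$ and $b$ interchanged. The right hand
sides cancel, and we get $U[a,b-a]=U[a-b,b]$. Now put $a=\alpha$ and
$b=\alpha+\beta$. $\square$

\stm{Lemma 2.2.}
\textit{$T[\alpha,\beta]=t^{\alpha+\beta}\,T[-\alpha,-\beta]$.}

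\prf{Proof.} We use the symmetry of the graph which interchanges the vertex
$f_{ijk}$ with the middle vertex of the line. Let $s=\alpha+\beta$. Then
\begin{align*}
T[\alpha,\beta]x
&=\big[\,t^s[e_j,e_k],\ [t^\beta e_j,[e_k,x]]\,\big]\\
&=-\big[\,t^s[e_j,[e_k,x]],\ [t^\beta e_j,e_k]\,\big]
&&\text{by (R4)}\\
&=\big[\,[e_j,e_k],\ t^s[t^{-\beta}e_j,[e_k,x]]\,\big]
&&\text{by (AS) and (R2)}\\
&=t^s\big[\,t^{-s}[e_j,e_k],\ [t^{-\beta}e_j,[e_k,x]]\,\big]
&&\text{by (R3).}
\end{align*}
The last line is $t^s\,T[-\alpha,-\beta]x$. $\square$

\stm{Proposition 2.3.}
\textit{$(t^{\gcd(\alpha,\beta)}-1)\,U[\alpha,\beta]=0$.}

\prf{Proof.} Three applications of 2.1 give
$$U[\alpha,\beta]=U[-\beta,\alpha+\beta]=U[-\alpha-\beta,\alpha]
=U[-\alpha,-\beta].$$
By 2.2 the last term is $t^{-\alpha-\beta}U[\alpha,\beta]$. So
$t^{\alpha+\beta}$ fixes $U[\alpha,\beta]$. The same statement for
$U[-\beta,\alpha+\beta]$, which is the same element, says that $t^\alpha$
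fixes it. $\square$

\stm{Remark.} The closure of $T[\alpha,\beta]$ is a tetrahedron. Playing the
symmetries of a graph against the IHX relations at its edges is also the
method by which Moskovich and Ohtsuki [M-O] and Kuperberg [Ku] prove
vanishing results for diagrams with an odd number of legs.

\head{3. EVALUATION ON MATRIX ALGEBRAS}

Let $\g$ be a finite dimensional Lie algebra over a field of characteristic
zero, with a non-degenerate invariant symmetric form $(\ ,\ )$. Let $\sigma$
be an automorphism of $\g$ preserving the form. Evaluate a diagram as in
[B], with the operator $f(\sigma)$ inserted on an edge labelled $f$. This
respects (O) because $\sigma$ is orthogonal, and (H) because $\sigma$ is an
automorphism. So we obtain a homomorphism $\E\to\mathrm{End}(\g)$. We also
obtain a scalar valued linear map on $\A_\ell(S)$, provided that no element
of $S$ has a pole at an eigenvalue of $\sigma$. In the same way an action of
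$F$ by orthogonal automorphisms gives a linear map on $\A_\ell(\Q F)$.

Give $\gl_N$ the form $(x,y)=\tr(xy)$. Let $E_{ab}$ be the matrix units and
let $\h$ be the space of diagonal matrices. For $0<\alpha<\beta$ define the
alternating Laurent polynomial
$$W_{\alpha\beta}(h_1,h_2,h_3)=\sum_{w\in S_3}\sgn(w)
\Big(h_{w1}^{\alpha}h_{w2}^{\beta}h_{w3}^{-\alpha-\beta}
+h_{w1}^{-\alpha}h_{w2}^{-\beta}h_{w3}^{\alpha+\beta}\Big).$$
Its twelve monomials are distinct, and each of them determines
$(\alpha,\beta)$. Hence the $W_{\alpha\beta}$ are linearly independent over
$\Q$.

\stm{Lemma 3.1.} \textit{Let $\g=\gl_N$ and $\sigma=\Ad(h)$, where
$h=\mathrm{diag}(h_1,\ldots,h_N)$ is invertible. Let $U$ be the value of
$U[\alpha,\beta]$, with $0<\alpha<\beta$. Then $U$ kills $E_{ab}$ for
$a\neq b$. It restricts to a skew-symmetric operator on $\h$, and}
$$(E_{bb},UE_{aa})=\sum_{c=1}^NW_{\alpha\beta}(h_a,h_b,h_c).$$

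\prf{Proof.} The operator $U$ commutes with conjugation by every invertible
diagonal matrix. So it preserves $\h$, and it multiplies $E_{ab}$,
$a\neq b$, by a Laurent polynomial in $h$. By 2.3 this polynomial is killed
by $(h_a/h_b)^{\gcd(\alpha,\beta)}-1$. Hence it is zero.

Let $x,y\in\h$ and write $T[\alpha,\beta]=f_{ijk}X_i^\alpha X_jX_k^{-\beta}$.
With dual bases $(e_i)$ and $(e^i)$ we have
$$(y,T[\alpha,\beta]x)=\sum_{i,j,k}(e^i,[e^j,e^k])\,
\big([y,\sigma^\alpha e_i],\,[e_j,[\sigma^{-\beta}e_k,x]]\big).$$
Only $e_k=E_{ab}$ and $e_i=E_{vu}$ with $a\neq b$ and $u\neq v$ contribute.
For these,
$$[\sigma^{-\beta}e_k,x]=-(x_a-x_b)(h_b/h_a)^\beta E_{ab},\qquad
[y,\sigma^\alpha e_i]=-(y_u-y_v)(h_v/h_u)^\alpha E_{vu},$$
and the remaining sum over $j$ is
$$\big([E_{ba},E_{uv}],[E_{ab},E_{vu}]\big)=-\delta_{au}-\delta_{bv}.$$
Put $m(a,b,c)=h_a^{-\alpha-\beta}h_b^\beta h_c^\alpha
+h_a^{\alpha+\beta}h_b^{-\beta}h_c^{-\alpha}$. After renaming indices in the
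term $\delta_{bv}$ we obtain
$$(y,T[\alpha,\beta]x)=-\sum_{a,b,c}(x_a-x_b)(y_a-y_c)\,m(a,b,c),$$
and therefore
$$(y,Ux)=-\sum_{a,b,c}(x_a-x_b)(y_a-y_c)\big(m(a,b,c)-m(a,c,b)\big).$$
This is skew in $x$ and $y$, and only triples of distinct indices
contribute. Let $x=E_{11}$ and $y=E_{22}$. For a third index $c$ the triples
which contribute are $(1,c,2)$, $(2,1,c)$ and $(c,1,2)$. Together they give
$$m(1,c,2)+m(2,1,c)+m(c,2,1)-m(1,2,c)-m(2,c,1)-m(c,1,2).$$
This is $W_{\alpha\beta}(h_1,h_2,h_c)$, which vanishes for $c=1,2$.
$\square$

\head{4. PROOF OF THEOREM 1.4}

We work over the field $k=\Q(h_1,h_2,h_3)$ of rational functions. For
$d\geq1$ let $\g_d$ be the orthogonal direct sum of $d$ copies of $\gl_3$,
with the automorphism
$$\sigma_d(x_1,\ldots,x_d)=(hx_dh^{-1},x_1,\ldots,x_{d-1}).$$
This is a Lie algebra version of the lifting of beaded diagrams to cyclic
covers in [G-K-2]. The power $\sigma_d^d$ acts as $\Ad(h)$ on each summand.
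So each eigenvalue of $\sigma_d$ is either a $d$-th root of unity or
transcendental over $\Q$. On the diagonal matrices
$\h^{\oplus d}=k^d\otimes\h$ we have $\sigma_d=c_d\otimes1$, where $c_d$ is
the cyclic shift of $k^d$. Let $\pi:\h\to\h$ be the cyclic permutation
$E_{11}\mapsto E_{22}\mapsto E_{33}\mapsto E_{11}$.

\stm{Lemma 4.1.} \textit{Let $0<\alpha<\beta$ and evaluate on
$(\g_d,\sigma_d)$.}

\noindent a) \textit{If $d$ does not divide $\gcd(\alpha,\beta)$, then
$U[\alpha,\beta]$ acts as zero.}

\noindent b) \textit{$U[d\alpha,d\beta]$ kills the off-diagonal matrices and
acts on $k^d\otimes\h$ as}
$$W_{\alpha\beta}(h_1,h_2,h_3)\cdot1\otimes(\pi-\pi^{-1}).$$

\prf{Proof.} The tensor $f_{ijk}$ vanishes unless its three arguments lie in
one summand. Adjoint operators from different summands have product zero. So
$f_{ijk}X_i^pX_j^qX_k^r$ acts as zero unless $p\equiv q\equiv r$ modulo $d$.
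This proves a). In b) all beads are powers of $\sigma_d^d$, and the diagrams
are connected. So they act on each summand separately, and 3.1 with $N=3$
applies. $\square$

\vspace{0.2cm}

By 2.3 the direct sum in 1.4 maps onto the submodule generated by the
$U[\alpha,\beta]$. Suppose that
$\sum P_{\alpha\beta}\,U[\alpha,\beta]=0$ with
$P_{\alpha\beta}\in\Lambda$. Evaluation on $(\g_d,\sigma_d)$ gives
$$\sum_{0<\alpha<\beta}W_{\alpha\beta}\cdot P_{d\alpha,d\beta}(c_d)=0 .$$
The matrices $P_{d\alpha,d\beta}(c_d)$ have rational entries, and the
$W_{\alpha\beta}$ are linearly independent over $\Q$. So all these matrices
vanish. The minimal polynomial of $c_d$ is $t^d-1$. Hence $t^d-1$ divides
$P_{\alpha\beta}$ whenever $d$ divides $\alpha$ and $\beta$. Taking
$d=\gcd(\alpha,\beta)$ proves the theorem. $\square$

\head{5. PROOFS OF THEOREM 1.1 AND THEOREM 1.2}

Let $S$ be a bead module and $f\in S$. For a diagram $V\in\E$ with at least
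one loop, join the output to the input and multiply the label of the new
edge by $f$. We denote the result by $\cl(f;V)$. Each defining relation of
$\E$ goes to a relation for closed diagrams. So $\cl(f;\cdot)$ is a linear
map from the part of $\E$ with $\ell-1$ loops to $\A_\ell(S)$, and
$$\cl(fP;V)=\cl(f;PV)\qquad\text{for }P\in\Lambda .$$
On a Lie algebra, $\cl(f;V)$ evaluates to the trace of $f(\sigma)V$.

For $d\geq2$ put $P_d=(t^d-1)/\Phi_d\in\Lambda$.

\stm{Lemma 5.1.} \textit{Let $V\in\E$ be a product of which one factor is
$U[d\alpha,d\beta]$ with $\gcd(\alpha,\beta)=1$. If $1/\Phi_d\in S'$, then
$\cl(P_d;V)=0$ in the diagram space with beads in $S'$.}

\prf{Proof.} We have $\cl(P_d;V)=\cl(1/\Phi_d;(t^d-1)V)$, and $(t^d-1)V=0$
by 2.3. $\square$

\vspace{0.2cm}

To raise the loop degree we use the bubble $B=X_iX_i\in\E$. It acts on
$\mathfrak{sl}_N$ as multiplication by $2N$. The image of any
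$U[\alpha,\beta]$ consists of sums of brackets, so it lies in
$\mathfrak{sl}_N$.

\prf{Proof of 1.1.} a) For $\beta\geq2$ let
$$x_\beta=\cl\big(P_d;\ B^{\ell-5}\,U[d,2d]\,U[d,\beta d]\big).$$
These elements have polynomial beads and $\ell$ loops. By 5.1 they vanish in
$\A_\ell(S')$.

By the hypothesis on $S$ and the description of the eigenvalues of
$\sigma_d$, evaluation on $(\g_d,\sigma_d)$ is defined on $\A_\ell(S)$. The
polynomial $P_d$ has degree less than $d$ and constant term $-1$. Hence
$\tr P_d(c_d)=-d$. Also $\tr(\pi-\pi^{-1})^2=-6$. By 4.1 the value of
$x_\beta$ is
$$6^{\ell-4}\,d\;W_{12}\,W_{1\beta}.$$
These Laurent polynomials are linearly independent over $\Q$. So the
$x_\beta$ are linearly independent in $\A_\ell(S)$.

b) Choose two distinct primes which do not divide the order of any root of
unity at which $\delta$ vanishes, and let $d$ be their product. Since
$\delta(1)\neq0$, the polynomial $\delta$ vanishes at no $d$-th root of
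unity. Since $d$ is not a prime power, $\Phi_d(1)=1$, so that
$1/\Phi_d\in\Lloc$. Now apply a).

c) Let $t$ and $b$ be two members of a basis of $F$. For $\beta\geq2$ let
$$x'_\beta=\cl\big(b\,P_6(t);\ B^{\ell-3}\,U[6,6\beta]\big)\in\A_\ell(\Q F).$$
The element $\Phi_6(t)$ has augmentation $1$, so it is invertible in
$(\Q F)_{\mathrm{loc}}$. There
$$x'_\beta=\cl\big(b\,\Phi_6(t)^{-1};\ (t^6-1)B^{\ell-3}U[6,6\beta]\big)=0.$$
Let $t$ act on $\g_6$ by $\sigma_6$. Let $b$ act on each summand by
conjugation with the permutation matrix which induces $\pi$, and let the
other generators act trivially. Since $\tr\big(\pi(\pi-\pi^{-1})\big)=-3$,
the value of $x'_\beta$ is $3\cdot6^{\ell-2}\,W_{1\beta}$. So the $x'_\beta$
are linearly independent. $\square$

\vspace{0.2cm}

The elements $x_\beta$ are sums of graphs of different bead degrees. To
force bead degree one we attach a loop labelled $t$. Such a loop evaluates
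to zero on $(\g_d,\sigma_d)$ for $d\geq2$. So we will use an outer
automorphism instead.

\prf{Proof of 1.2.} Let $v=[te_i,e_i]$ be the diagram which consists of a
loop labelled $t$ and one leg. Let $D$ be a graph whose edges $e$ have
labels $t^{n_e}$. Define
$$\partial D=\sum_en_eD_e ,$$
where $D_e$ is obtained by inserting $\ad(v)$ on the edge $e$. Apply this to
the two graphs of the $U$-construction which make up $U[2,4]$, and call the
result $\partial U[2,4]\in\E$. It has three loops. Put
$$y=\cl\big(t-1;\ B^{\ell-6}\,U[2,4]\ \partial U[2,4]\big)
\in\A_\ell(\Lambda).$$
Every graph in $y$ contains a loop labelled $t$, so $y\in\A_{\ell,1}$. Since
$1/(t+1)\in\Lambda_1$, lemma 5.1 with $d=2$ shows that $y$ vanishes in
$\A_\ell(\Lambda_1)$. The substitution $t\mapsto t^p$ preserves $\Lambda_1$
and maps $\A_{\ell,1}$ isomorphically onto $\A_{\ell,p}$. So it remains to
prove that $y\neq0$.

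Let $\g=\gl_6(\mathbb{R})$ and let
$\kappa=\mathrm{diag}(k_1,k_2,k_3)$ with $k_a>0$. Put
$$R=\begin{pmatrix}0&\kappa\\ 1&0\end{pmatrix},\qquad
\sigma(x)=-Rx^{T}R^{-1},\qquad
h=R(R^{T})^{-1}=\begin{pmatrix}\kappa&0\\ 0&\kappa^{-1}\end{pmatrix}.$$
Then $\sigma$ is an orthogonal automorphism and $\sigma^2=\Ad(h)$. On $\h$
it is the involution which interchanges $E_{aa}$ and $-E_{a+3,a+3}$ for
$a=1,2,3$. Its eigenspace $\h^-$ for the eigenvalue $-1$ has the basis
$f_a=E_{aa}+E_{a+3,a+3}$.

The value $U$ of $U[2,4]$ is the operator of 3.1 for
$(\alpha,\beta)=(1,2)$. It commutes with $\sigma$. Let $U_-(k)$ be its
restriction to $\h^-$ and put
$$G(k)=\tr\,U_-(k)^2 .$$
This is a Laurent polynomial in $k=(k_1,k_2,k_3)$. By 3.1,
$$(f_2,Uf_1)=\sum_{\pm,\pm}\ \sum_{c=1}^6
W_{12}(k_1^{\pm1},k_2^{\pm1},h_c).$$
The monomial $k_1k_2^2k_3^3$ arises only from $c=3,6$ and from $w=1$ in the
definition of $W_{12}$. Its coefficient is $2$. So $U_-$ is not identically
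zero. It is real and skew-symmetric for a positive definite form, and hence
$G$ is not identically zero. On the other hand $G(1,1,1)=0$, because
$W_{12}$ is alternating.

Next we evaluate $v$. From $\sum_{a,b}E_{ba}ME_{ba}=M^T$ we get
$$\sum_{a,b}\sigma(E_{ab})E_{ba}=-h,\qquad
\sum_{a,b}E_{ba}\sigma(E_{ab})=-h^{-1}.$$
So $v$ has the value $h^{-1}-h$, which is fixed by $\sigma$. The orthogonal
automorphisms $\sigma_s=\Ad(e^{sv})\sigma$ satisfy
$\sigma_s^n=\Ad(e^{nsv})\sigma^n$. By the product rule, the value of
$\partial D$ at $\sigma$ is the derivative at $s=0$ of the value of $D$ at
$\sigma_s$. The value of $U[2,4]$ depends only on
$\sigma_s^2=\Ad(e^{2sv}h)$. It follows that $\partial U[2,4]$ has the value
$\xi U$, where $\xi$ is the vector field
$$\xi=2\sum_{a=1}^3(1-k_a^2)\frac{\partial}{\partial k_a}.$$
Both $U$ and $\xi U$ kill the off-diagonal matrices and preserve the two
eigenspaces of $\sigma$ in $\h$. So the value of $y$ is
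$$-2\cdot12^{\ell-6}\,\tr(U_-\cdot\xi U_-)=-12^{\ell-6}\,\xi G .$$
Every forward trajectory of $\xi$ in $(0,\infty)^3$ converges to $(1,1,1)$.
If $\xi G$ vanished identically, then $G$ would be the constant
$G(1,1,1)=0$. We have seen that it is not. Hence $y\neq0$. $\square$

\head{6. REALIZATION BY KNOTS}

For $Y$-graphs and their surgeries we refer to [G-G-P, H]. A $Y$-graph in
the exterior of a knot is \textit{null} if its leaves are null-homologous
there. Surgery on a null $Y$-graph preserves the integral homology of the
ambient manifold, the Alexander module, and the equivariant linking numbers
of curves away from the graph [G-R]. We also need the following standard
fact [G-G-P, H]. Suppose that a $0$-framed leaf of a $Y$-graph bounds an
embedded disk whose interior misses the knot and all $Y$-graphs on which
surgery is done. Then omitting that $Y$-graph does not change the result of
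the surgery.

We use two theorems of [L].
\begin{enumerate}
\item[(Z1)] We have $Z(K)=\exp\sum_{n\geq1}z_n(K)$, with
$z_n(K)\in\A_{n+1}(\delta(K)^{-1}\Lambda)$, and
$Z(K\# J)=Z(K)Z(J)$. The product is disjoint union of graphs.
\item[(Z2)] Let $G$ be a set of $2n$ disjoint null $Y$-graphs for $K$. For
$I\subset G$ let $K_I$ be the result of surgery on $I$. Then
$\sum_{I\subset G}(-1)^{|I|}Z_n(K_I)$ is, up to a sign fixed by orientation
conventions, the sum over all pairings of the $6n$ leaves of the
corresponding trivalent graphs. Each edge is labelled by the equivariant
linking number of its two leaves.
\end{enumerate}
By (Z1) the $z_n$ are additive, and they vanish on the unknot $O\subset S^3$.
The sum in (Z2) is not changed by a further null surgery. So the alternating
sum of $Z_n$ over more than $2n$ null $Y$-graphs is zero.

The next lemma is the realization construction of Garoufalidis and Rozansky
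[G-R]. We include the short argument.

\stm{Lemma 6.1.} \textit{For each $u\in\A_{n+1}(\Lambda)$ there are an
integer $m>0$ and a knot $K$ in an integral homology sphere, with trivial
Alexander polynomial, such that $z_k(K)=0$ for $k<n$ and $z_n(K)=mu$.}

\prf{Proof.} By additivity it suffices to realize $D$ and $-D$ for a
connected graph $D$ whose labels are powers of $t$. For each edge of $D$
place a $0$-framed Hopf link in a small ball in $S^3\setminus O$, with
disjoint balls for different edges. For each vertex of $D$ join the three
corresponding components to a $Y$-graph, avoiding the interiors of their
spanning disks. Let the edges of the $Y$-graphs wind around $O$ so that the
equivariant linking numbers of the Hopf links are the labels of $D$. This
gives a set $G$ of $2n$ null $Y$-graphs.

Let $I$ be a non-empty proper subset of $G$. Since $D$ is connected, some
leaf in $I$ has its Hopf partner outside $I$. So the $Y$-graph with this
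leaf may be omitted. By induction $O_I=O$. The alternating sum of $Z_k$ over
$G$ is therefore $Z_k(O_G)$ for every $k>0$. It vanishes for $k<n$. For
$k=n$ it equals $\pm D$, because leaves in different balls have equivariant
linking number zero. Changing the sign of one Hopf link gives the other
sign. $\square$

\prf{Proof of 1.3.} We may assume that $n\geq4$. The polynomial $\delta(J)$
has the same roots as the Alexander polynomial, and $1$ is not among them.
So $\Phi_d$ divides $\delta(J)$ for some $d\geq2$. By 1.1 a) there is a
non-zero $x\in\A_5(\Lambda)$ which vanishes in
$\A_5(\delta(J)^{-1}\Lambda)$.

We construct knots $K_r$, $r\geq4$, in integral homology spheres and with
trivial Alexander polynomial, such that $z_4(K_r)$ is a positive multiple of
$x$ and $z_k(K_r)=0$ for all other $k\leq r$. Lemma 6.1 gives $K_4$. Given
$K_{r-1}$, apply 6.1 to $u=-z_r(K_{r-1})$, to get an integer $m$ and a knot
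$L$. Let $K_r$ be the connected sum of $L$ and $m$ copies of $K_{r-1}$. By
additivity it has the required properties.

Put $K=K_n$. Then $Z_4(K)=z_4(K)\neq0$. Moreover
$\delta(K\# J)=\delta(J)$, and for each $k\leq n$ the element $z_k(K)$
vanishes in $\A_{k+1}(\delta(J)^{-1}\Lambda)$. By (Z1) it follows that
$Z_k(K\# J)=Z_k(J)$ for $k\leq n$. $\square$

\head{REFERENCES}

\begin{itemize}
\item[{[B]}] \textsc{D.\ Bar-Natan}. \textsl{On the Vassiliev knot
invariants}. Topology 34, 1995, 423--472
\item[{[G-G-P]}] \textsc{S.\ Garoufalidis, M.\ Goussarov, M.\ Polyak}.
\textsl{Calculus of clovers and finite type invariants of $3$-manifolds}.
Geom.\ Topol.\ 5, 2001, 75--108
\item[{[G-K-1]}] \textsc{S.\ Garoufalidis, A.\ Kricker}. \textsl{A rational
noncommutative invariant of boundary links}. Geom.\ Topol.\ 8, 2004,
115--204
\item[{[G-K-2]}] \textsc{S.\ Garoufalidis, A.\ Kricker}. \textsl{Finite type
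invariants of cyclic branched covers}. Topology 43, 2004, 1247--1283
\item[{[G-R]}] \textsc{S.\ Garoufalidis, L.\ Rozansky}. \textsl{The loop
expansion of the Kontsevich integral, the null-move and $S$-equivalence}.
Topology 43, 2004, 1183--1210
\item[{[H]}] \textsc{K.\ Habiro}. \textsl{Claspers and finite type
invariants of links}. Geom.\ Topol.\ 4, 2000, 1--83
\item[{[Kr]}] \textsc{A.\ Kricker}. \textsl{The lines of the Kontsevich
integral and Rozansky's rationality conjecture}. arXiv:math/0005284
\item[{[Ku]}] \textsc{G.\ Kuperberg}. \textsl{Odd Vassiliev invariants
vanish at four loops}. arXiv:2608.11334
\item[{[L]}] \textsc{C.\ Lescop}. \textsl{A universal equivariant finite
type knot invariant defined from configuration space integrals}.
arXiv:1306.1705
\item[{[M-O]}] \textsc{D.\ Moskovich, T.\ Ohtsuki}. \textsl{Vanishing of
$3$-loop Jacobi diagrams of odd degree}. J.\ Combin.\ Theory Ser.\ A 114,
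2007, 919--930
\item[{[O]}] \textsc{T.\ Ohtsuki} (editor). \textsl{Problems on invariants
of knots and $3$-manifolds}. Geom.\ Topol.\ Monogr.\ 4, 2002, 377--572
\item[{[P]}] \textsc{B.\ Patureau-Mirand}. \textsl{Non injectivity of the
``hair'' map}. arXiv:math/0202065
\item[{[V]}] \textsc{P.\ Vogel}. \textsl{Algebraic structures on modules of
diagrams}. J.\ Pure Appl.\ Algebra 215, 2011, 1292--1339
\end{itemize}

\end{document}
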